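\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\n}{\mathbf n}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill$\square$\medskip}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{\bf Bulk and edge statistics of degenerate Gaussian ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Gaussian ensembles in which each of several prescribed
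multiplicities is carried by a positive proportion of the
eigenvalues. For all multiplicities and all $\beta>0$ we prove that
the bulk statistics, averaged over position, converge. The limit is
ergodic and is determined by the local proportions of the
multiplicities, so that phases never coexist. These proportions vary
along the spectrum, and only the smallest multiplicity $m_1$ reaches
the edge. The largest eigenvalue has the Tracy--Widom law with
parameter $\beta m_1^2$.
\end{abstract}

\section{Introduction}

By the count of von Neumann and Wigner \cite{NW}, an $m$-fold
eigenvalue of a Hermitian matrix requires the tuning of $m^2-1$ real
parameters. Multiple eigenvalues are therefore invisible in the
classical random matrix ensembles. Chen and Feigin \cite{CF} put the
Gaussian weight on the manifold of $N\times N$ matrices whose distinct
eigenvalues $\mu_i$ have prescribed multiplicities $q_i$. After
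scaling, the joint density they found is proportional to
\begin{equation}\label{jpdf}
\prod_{i<j}|\mu_i-\mu_j|^{\beta q_iq_j}\prod_i e^{-\beta Nq_i\mu_i^2/4},
\qquad \sum_i q_i=N,
\end{equation}
with $\beta=2$ for Hermitian and $\beta=1$ for real symmetric matrices.
They raised the question of the eigenvalue statistics of these
degenerate ensembles, and related the case of one multiple eigenvalue
to Painlev\'e IV.

With finitely many multiple eigenvalues the question concerns moments
of characteristic polynomials, whose asymptotics for $\beta=2$ are due
to Krasovsky \cite{Kr}. With a positive proportion of them,
\eqref{jpdf} is a log-gas of several species. The case $\beta=1$ with
charges $1$ and $2$ is Pfaffian, and has been studied on the circle
and on the line \cite{Fo,RSX,SS,DHR}. Algebraic formulas for some other
partition functions are given in \cite{Si}. Beyond the Pfaffian case we
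know of no limit theorem for the local statistics, or even for the
density of one species. This includes the unitary ensemble with simple
and double eigenvalues.

For one species the theory is well developed. The bulk and edge
limits were constructed in \cite{VV,RRV}, and bulk universality was
proved in \cite{BEY}. The bulk limit has been characterized by a
variational principle \cite{LS,EHL}, and recently by the
Dobrushin--Lanford--Ruelle equations \cite{As,CL} and by the loop
equations \cite{BH}. With several species there is no solvable model
to compare with, and the loop equations do not close. Moreover the
order of the multiplicities along the spectrum is a chain of discrete
spins, to which convexity arguments do not apply. The pair energies
decay as the inverse square of the distance, a rate at which spin
chains can have several phases \cite{FS}.

In this paper we treat arbitrary fixed multiplicities
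$m_1<\dots<m_r$, each present in positive proportion, and arbitrary
$\beta>0$. There are three results. First, there is exactly one bulk
limit $\Pi_\theta$ for each vector $\theta$ of chemical potentials. It
is ergodic, continuous in $\theta$, and determined by the densities of
the species (Theorem 1). Second, the ensemble \eqref{jpdf} is described
near the point $E$ by $\Pi_{\theta(E)}$, where
$$
\theta_a(E)=h_a+\kappa(m_a)\log\rho(E),\qquad
\kappa(q)=(q-1)\Big(1+\frac{\beta q}2\Big),\qquad
\rho(E)=\frac{\sqrt{4-E^2}}{2\pi},
$$
and the constants $h_a$ are fixed by the global proportions (Theorem 2).
Here $\kappa(q)$ is the von Neumann--Wigner codimension. The total
density is the semicircle, but the species are not evenly mixed: in
the unitary case with simple eigenvalues present, the density of
$m$-fold eigenvalues is comparable to $(4-E^2)^{m^2/2}$. Third, the
extreme eigenvalues all have multiplicity $m_1$, and they converge to
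the Airy process with parameter $\beta m_1^2$ (Theorem 3). For
instance, a Hermitian matrix with double and triple eigenvalues has the
Tracy--Widom law with parameter $8$. The bulk statements are averages
over position, as in \cite{LS}, and we obtain no closed formula for
$\Pi_\theta$.

Section 2 fixes the notation. In Section 3 we prove rigidity for every
order of the multiplicities, by adapting the moment method of Bourgade,
Mody and Pain \cite{BMP}. The main new step is in Section 4: two
spectra can exchange stretches of $L$ eigenvalues at an energy cost
$o(\log L)$. The correction which achieves this is related to the
transport maps of \cite{Sh,BFG}. If two phases coexisted, the position
of the stretch would carry entropy of order $\log L$. In Section 5 we
turn this into a contradiction, in the manner of Landau's argument (cf.\
\cite{SiSo}). Sections 6 and 7 deal with the profile and the edge.

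\section{Words and Hermite zeros}

Dividing the multiplicities by a common factor $d$ and replacing $\beta$
by $\beta d^2$ does not change \eqref{jpdf}. We therefore assume
$\gcd(m_1,\dots,m_r)=1$. Vectors in $\R^r$ are identified with functions
on $\{m_1,\dots,m_r\}$; examples are $m=(m_a)$ and $\kappa=(\kappa(m_a))$.
Note that $\kappa(q)/q$ is strictly increasing.

A {\it word} $w=(q_1,\dots,q_n)$ with $\sum q_i=N$ lists the
multiplicities from left to right. Let $\PP_w$ have density
$e^{-H_w}/Z(w)$ on $\mu_1<\dots<\mu_n$, where
$$
H_w=-\beta\sum_{i<j}q_iq_j\log(\mu_j-\mu_i)+\frac{\beta N}4\sum_iq_i\mu_i^2 .
$$
Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues with repetitions.
Their indices are called {\it sites}. The $i$-th letter occupies a {\it
block} of $q_i$ sites ending at $s_i=q_1+\dots+q_i$, and the last site
of a block is a {\it cut}.

Put $\kappa(w)=\sum\kappa(q_i)$ and $W(w)=N^{-\kappa(w)}Z(w)$. A word has
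{\it composition} $\n=(n_a)$ if it has $n_a$ letters $m_a$, and $W(\n)$ is
the sum of $W(w)$ over these words. The degenerate ensemble
\eqref{jpdf} is the mixture $\PP_\n=\sum W(w)\PP_w/W(\n)$. We also use
{\it grand canonical} measures $\GG$. These mix all words of sum $N$
with weights proportional to $W(w)\exp\sum_ih_{s_i}(q_i)$, where
$h_s\in\R^r$. If $h_s=h$ for all $s$ we write $\GG^h$.

Let $\gamma_1<\dots<\gamma_N$ be the zeros of the Hermite polynomial
$He_N(\sqrt Nx)$. Put $\hat s=\min(s,N+1-s)$ and
$\Delta_s=N^{-2/3}\hat s^{-1/3}$. ``In the bulk'' means $\hat s\ge cN$
for a fixed $c>0$, on which constants may depend. It is classical
\cite{Sz} that $N\int_{-2}^{\gamma_s}\rho=s+O(1)$, that
$N\rho(\gamma_s)(\gamma_{s+1}-\gamma_s)\to1$ in the bulk, and that
$\sum_{t\ne s}(\gamma_s-\gamma_t)^{-1}=N\gamma_s/2$. Set
$$
\vp(y)=y-1-\log y\ge0\quad(y>0),\qquad \vp(0)=\vp'(0)=0 .
$$
When $H_w$ is expanded about $\gamma$, the last relation for the zeros
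cancels the linear terms. With $c_N$ independent of $w$, we get
\begin{equation}\label{energy}
H_w=c_N+\beta\sum_{s<t}\vp\Big(\frac{\lambda_t-\lambda_s}{\gamma_t-\gamma_s}\Big)
+\frac{\beta N}4\sum_s(\lambda_s-\gamma_s)^2
+\beta\!\!\sum_{s<t,\ \lambda_s=\lambda_t}\!\!\big(\log(\gamma_t-\gamma_s)-1\big).
\end{equation}
Consider a block of length $q$ ending at $s$, where $\gamma_s\to
E\in(-2,2)$, and use $N\rho(E)\lambda_s$ as its coordinate. The last sum
in \eqref{energy}, the Jacobian and the weight $N^{-\kappa(q)}e^{h_s(q)}$
together contribute to the density of $\GG$ the factor
\begin{equation}\label{block}
(1+o(1))\,b_q\,(N\rho(E))^{-q}\exp\big(h_s(q)+\kappa(q)\log\rho(E)\big),
\end{equation}
where $b_q>0$ depends only on $q$ and $\beta$.

\section{Rigidity for a fixed word}

The estimates of this section hold under $\PP_w$, uniformly over words
with letters in a fixed interval $[1,M]$. In Lemmas 1, 2(a) and 3(a) the
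letters may be real, and $s_k$ is rounded when used as an index. We write
$X\prec Y$ if, for all $\eps,D>0$, we have $|X|\le N^\eps Y$ outside an
event of probability $O(N^{-D})$. By homogeneity $\frac{\beta N}4\sum
q_i\mu_i^2$ has a Gamma law with parameter $O(N^2)$. Hence
$\max|\mu_i|\prec\sqrt N$, and such exceptional events are negligible in
the moments below.

For $z=E+\ii\eta$, $\eta>0$, put
$$
G=\frac1N\sum_i\frac{q_i}{\mu_i-z},\qquad G_0=\int\frac{\rho(x)\,dx}{x-z},
\qquad A=2G+z,\qquad B=2G_0+z=\sqrt{z^2-4},
$$
and $P=G^2+zG+1=(A^2-B^2)/4$, $\omega=|B|/(N\eta)+(N\eta)^{-2}$.

\begin{lemma}
Let $z=\zeta$ or $z=\mu_k+\zeta$, with $\zeta$ deterministic. For every
$p$ we have $\|P/\omega\|_p\le C_p$ and
$$
\|\im(G-G_0)\|_p+\|(G-G_0)\one_{|E|\le2}\|_p\le C_p/(N\eta).
$$
\end{lemma}
{\bf Proof.} Integration by parts along $\xi_i=(\mu_i-z)^{-1}$ gives
\begin{equation}\label{loop}
\frac{\beta N^2}2\E[PF]=\E\Big[\Big(\frac\beta2\sum_iq_i^2\xi_i^2
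+\operatorname{div}\xi\Big)F+\xi\cdot\nabla F\Big].
\end{equation}
There are no boundary terms, as the density vanishes at collisions.
Take $F=P^{p-1}\bar P^p\omega^{-2p}$ with $p$ an integer, and let
$X=|P|/\omega$. We have $\sum q_i|\xi_i|^2=N\im G/\eta\le N|A|/\eta$ and
$|\xi\cdot\nabla\omega|\le\omega/\eta^2$. Since $|A|\ge\eta$ and
$|B|^2\ge\eta|z|$,
$$
\sum_i|\partial_iP|\le 2|A|\im G/\eta+|G|\le C(|A|^2+|B|^2)/\eta .
$$
Also, from $A^2=B^2+4P$,
\begin{equation}\label{AB}
|A|^2+|B|^2\le C(1+X)(N\eta\omega)^2 .
\end{equation}
So \eqref{loop} gives $\E X^{2p}\le C_p\E(1+X)^{2p-1}$, which is the first
claim.

Next, $(A-B)(A+B)=4P$, and $A,B$ lie in the upper half-plane. Hence
\begin{equation}\label{stab}
|\im(A-B)|\le\min_\pm|A\pm B|\le4\min(|P|/|B|,|P|^{1/2})\le C(1+X)/(N\eta).
\end{equation}
If $|E|\le2$ then $|A+B|\ge\im B\ge|B|/\sqrt2$. In that case $|A-B|\le
C|A+B|$, and the same bound holds for $|A-B|=2|G-G_0|$. \qed

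\begin{lemma}
(a) $|\mu_k-\gamma_{s_k}|\prec\Delta_{s_k}$ and
$\sup_z\eta|G-G_0|\prec1/N$.

(b) Let $u_s=N(\lambda_s-\gamma_s)$ and let $s$ be in the bulk. Then
$\|u_t-u_s\|_p\le C_{p,\eps}|t-s|^\eps$ for $t$ in the bulk, and
$\|u_t-u_s\|_p\le C_p|t-s|^{2/5}$ for all $t$.
\end{lemma}
{\bf Proof.} Let $I=(E_1,E_2]$ have length $l\ge1/N$. It may be
deterministic, or a deterministic interval translated by $\mu_k$. We
claim that
\begin{equation}\label{count}
\Big\|\Big(\#\{s:\lambda_s\in I\}-N\int_I\rho\Big)\one_{I\subset[-2,2]}\Big\|_p
\le C_p\log(2+Nl).
\end{equation}
Convolve $\one_I$ with the Cauchy density of width $1/N$. At a point $x$
this changes it by at most $CN^{-1}\sum_{j,\eta}\eta/((x-E_j)^2+\eta^2)$,
where $\eta$ runs over $1/N,2/N,4/N,\dots$ up to $l$. By Lemma 1 each of
these terms contributes $O(1)$ to \eqref{count}. The smoothed discrepancy
is $\frac N\pi\im\int_I(G-G_0)(E+\ii/N)\,dE$. Moving the path to the other
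three sides of a square and applying Lemma 1 proves the claim.

We now exclude outliers. Let $\eta=N^{-2/3}$ and
$2+N^{-2/3+\eps}\le|E|\le N$. Then $|B|\ge N^{-1/3+\eps/2}$ and $\im
G_0\le CN^{-1/3-\eps/2}$. Lemma 1 and \eqref{AB} give $\|\im G\|_p\le
C_pN^{-1/3}$ and $\|A\|_p\le C_p|B|$. For deterministic $z$, \eqref{loop}
yields
$$
\E|P|^{2p}\le C_p\E\Big[|P|^{2p-1}\frac{\im G}{N\eta}
+|P|^{2p-2}\frac{|A|\im G}{(N\eta)^2}\Big].
$$
Thus $\|P\|_{2p}\le C_p(N^{-2/3}+|B|^{1/2}N^{-1/2})$, and \eqref{stab}
gives $\|\im G\|_{2p}\le C_pN^{-1/3-\eps/4}$. An eigenvalue within $\eta$
of $E$ would force $\im G\ge N^{-1/3}/2$. A union bound shows that
$(\max|\mu_i|-2)_+\prec N^{-2/3}$.

By \eqref{count} and a union bound, the counting function of the
$\lambda_s$ differs from $N\int_{-\infty}^E\rho$ by $\prec1$, uniformly in
$E$. Inversion, together with the bound on outliers, gives the first
part of (a). Integration by parts gives the second.

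For $|t-s|\ge\sqrt N$, (b) follows from (a). Let $0<t-s<\sqrt N$ and
$C\le v\le\sqrt N$. Apply \eqref{count} to the intervals starting at
$\lambda_s$ with lengths $(t-s\pm v)/(N\rho(\gamma_s))$. It shows that
$|N\rho(\gamma_s)(\lambda_t-\lambda_s)-(t-s)|>v+1$ has probability at most
$C_p(v^{-1}\log(2+t-s+v))^p$. Larger $v$ are covered by (a), and (b)
follows. \qed

Put $Y_k=N\Delta_{s_k}|A(\mu_k+\ii\Delta_{s_k})|$ and
$\delta_k=\min_{j\ne k}|\mu_j-\mu_k|/\Delta_{s_k}$.

\begin{lemma}
(a) $\|Y_k\|_p\le C_{p,\eps}N^\eps$, and $\|Y_k\|_p\le C_p$ in the bulk.
For $\tau\le1$, $\PP_w(\delta_k<\tau)\le C\tau\,\E Y_k^2$.

(b) In the bulk, $\PP_w(\delta_k<\tau)\le C\tau^{1+\beta}$.
\end{lemma}
{\bf Proof.} The bounds on $Y_k$ follow from \eqref{AB} and Lemma 2(a).
Write $\Delta=\Delta_{s_k}$ and $t_i=(\mu_i-\mu_k)/\Delta$, so that
$N\Delta^2+\sum q_i/(1+t_i^2)\le Y_k$. Let $f$ be the odd function equal to
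$\min(t/\tau,1,(2-t)_+)$ for $t\ge0$. Integration by parts along
$(f(t_i))_i$ gives
$$
\E\Big[\sum_{i\ne k}f'(t_i)+\beta\sum_{i<j}q_iq_j\frac{f(t_i)-f(t_j)}{t_i-t_j}
-\frac{\beta N\Delta}2\sum_iq_i\mu_if(t_i)\Big]=0 .
$$
As $f'\ge-1$, the first sum and the pairs with $|t_i|,|t_j|\le3$ give at
least $\tau^{-1}\one_{\delta_k<\tau}-CY_k^2$. The remaining terms equal
$$
-\beta\sum_iq_if(t_i)\Big(\sum_{|t_j|>3}\frac{q_j}{t_j-t_i}+\frac{N\Delta\mu_i}2\Big).
$$
For $|t_i|\le2$ the bracket is $\frac12N\Delta\re
A(\mu_k+\ii\Delta)+O(Y_k)$, so these terms are $O(Y_k^2)$. This proves (a).

Marginals of log-concave functions are log-concave \cite{Pr}. Hence
$t_{k+1}$ has density $t^\beta\phi(t)$ with $\phi$ log-concave. By (a) and
Lemma 2(b) it lies in a fixed interval $[c,C]$ with probability at least
$1/2$, so $\phi(t_*)\ge c'$ for some $t_*\in[c,C]$. If $\phi(t)$ were large
for some $t\le c/2$, then $\phi$ would be large on the middle third of
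$[t,t_*]$ and the total mass would exceed $1$. So $\phi\le C'$ on
$(0,c/2]$. The gap on the left is treated in the same way. \qed

\begin{lemma}
Let $w,w'$ differ only in a subword which occupies at most $D$
consecutive sites, one of them being $s$. Then $W(w)/W(w')$ equals
$(\hat s/N)^{(\kappa(w)-\kappa(w'))/3}$ within a factor $C_{D,\eps}N^\eps$,
and within a factor $C_D$ in the bulk.
\end{lemma}
{\bf Proof.} It suffices to compare each word with the word $w^*$ in
which the subword is merged into one letter $Q$, of index $k$ say. Write
the points of the subword as $\mu+\xi_i$ with $\sum q_i\xi_i=0$. The
integral of $\prod|\xi_i-\xi_j|^{\beta q_iq_j}$ over ordered $\xi$ with
$\max|\xi_i|\le d$ is $cd^{\,e}$, where $e=\kappa(w^*)-\kappa(w)$. The rest
of the energy of these points is $\sum q_iV(\mu+\xi_i)$, where $V$ is
convex between the two neighbouring points. This is at least $QV(\mu)$,
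so
$$
Z(w)\,\PP_w(\max|\xi_i|\le d)\le Cd^{\,e}Z(w^*).
$$
By Lemma 2 the probability is at least $1/2$ for $d=N^\eps\Delta_s$, and
for $d=C\Delta_s$ in the bulk.

Conversely, by Lemma 3 the event $\{\delta_k\ge\tau,\ Y_k\le1/\tau\}$ has
$\PP_{w^*}$-probability at least $1/2$, with $\tau=N^{-\eps}$ in general
and a small constant $\tau$ in the bulk. On this event $d^2V''\le C$
within distance $d=\tau^2\Delta_s$ of $\mu$. Thus $\sum
q_iV(\mu+\xi_i)\le QV(\mu)+C$, and $Z(w)\ge cd^{\,e}Z(w^*)$. It remains to
note that $N\Delta_s=(\hat s/N)^{-1/3}$. \qed

An {\it elementary move} deletes $m_a$ letters $m_b$ from a subword and
inserts $m_b$ letters $m_a$ into it. Suppose that it takes the
composition $\n$ to $\n'$, and that all entries of $\n$ are at least $cN$.
Then
\begin{equation}\label{move}
C^{-1}W(\n)\le W(\n')\le CW(\n).
\end{equation}
Indeed, by the pigeonhole principle each word of composition $\n$ has at
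least $c'N$ disjoint bulk subwords of bounded length where the move can be
made. Each resulting word arises in at most $CN$ ways. Lemma 4 gives one
inequality, and the reverse move gives the other.

Finally we bound the effect of distant sites.

\begin{lemma}
Let $s$ be in the bulk, $T\ge1$, and let $R$ be large and fixed. Consider all
nondecreasing $\tilde\lambda$ with
$\max_t|\tilde\lambda_t-\lambda_t|\le T/N$ and $\tilde\lambda_t=\lambda_t$
for $R/2\le|t-s|\le R$. Then, for large $N$,
$$
\E\sum_{|t-s|\ge R}\ \sup_{\tilde\lambda}\
\vp\Big(\frac{\tilde\lambda_t-\tilde\lambda_s}{\gamma_t-\gamma_s}\Big)\le CT^2R^{-1/6}.
$$
\end{lemma}
{\bf Proof.} The argument $y$ of $\vp$ satisfies $|y-1|\le
C(T+|u_t-u_s|)/|t-s|$. Also $y\ge c\delta_k/|t-s|$, where $k$ is a letter
in the middle of the unmoved range between $s$ and $t$. Now $\vp(y)\le
C(y-1)^2(1+\log_+(1/y))$. By Lemmas 2(b) and 3 and H\"older's inequality,
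each term has mean at most $CT^2|t-s|^{-6/5}\log|t-s|$. \qed

\section{Exchange of two spectra}

A {\it configuration} is a nondecreasing sequence $x=(x_s)_{s\in\Z}$, up
to an additive constant, whose blocks (maximal constant stretches) have
lengths among the $m_a$. Configurations converge if their increments
converge and their cuts eventually agree on each finite set. The shift is
denoted by $\sigma$. Put $p_\eta(t)=\eta/(t^2+\eta^2)$. A shift-invariant
law is {\it rigid} if
\begin{itemize}
\item[(R1)] $\|x_t-x_0-t\|_p\le C_{p,\eps}|t|^\eps$ for all $p$ and $\eps>0$;
\item[(R2)] $\PP(0<x_1-x_0<\tau)\le C\tau^{1+\beta}$;
\item[(R3)] $\|\sum_sp_\eta(x_s-x_0)-\pi\|_2\le C/\eta$ for $\eta\ge1$.
\end{itemize}

Let $x,y$ be configurations, $g=x-y$ and $I=\{1,\dots,L\}$. Put
$\chi(\xi)=g_{\lceil\xi\rceil}$ for real $\xi\notin[0,L]$, and for
$0<\xi<L$ put
\begin{equation}\label{poisson}
\chi(\xi)=\int_{\R\setminus[0,L]}\mathcal P(\xi,\zeta)\chi(\zeta)\,d\zeta,\qquad
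\mathcal P(\xi,\zeta)=\frac1{\pi|\xi-\zeta|}\sqrt{\frac{\xi(L-\xi)}{\zeta(\zeta-L)}} .
\end{equation}
This is the Poisson kernel of M.~Riesz \cite{La}. It has mass $1$, and
\begin{equation}\label{harm}
\mathrm{p.v.}\int_\R\frac{\chi(\xi)-\chi(\zeta)}{(\xi-\zeta)^2}\,d\zeta=0,\qquad 0<\xi<L .
\end{equation}
Fix an integer $\ell$. Define $\psi_s=g_s$ for $s\notin I$ and
$\psi_s=\chi(s-\frac12)$ for $\ell\le s\le L+1-\ell$, and interpolate
linearly on $[0,\ell]$ and $[L+1-\ell,L+1]$.

Suppose that $0$ and $L$ are cuts of both $x$ and $y$. Let $[s]_x$ be the
first site of the block of $x$ containing $s$. The {\it exchange} leaves
$x,y$ unchanged outside $I$, and on $I$ replaces them by
\begin{equation}\label{swap}
\tilde x_s=y_s+\psi_{[s]_y},\qquad \tilde y_s=x_s-\psi_{[s]_x}.
\end{equation}
It is {\it admissible} if the blocks remain strictly ordered. As $\psi$
depends only on the sites outside $I$, the exchange is an involution, and
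it preserves Lebesgue measure on the positions of the blocks. With
$Dx=(x_t-x_s)/(t-s)$, its {\it cost} is
\begin{equation}\label{cost}
\mathcal C=\sum_{s<t}\big[\vp(D\tilde x)+\vp(D\tilde y)-\vp(Dx)-\vp(Dy)\big].
\end{equation}
For the rest of this section $x,y$ are independent with rigid laws, and
$u_s=x_s-s$, $v_s=y_s-s$.

\begin{lemma}
We have $\|g_L-g_0\|_2^2\le C\log(1+L)$. For $j=1,2$ and
$\frac12\le\xi\le L-\frac12$,
$\|\chi^{(j)}(\xi)\|_2\le C\min(\xi,L-\xi)^{-j}$.
\end{lemma}
{\bf Proof.} The increments of $u$ are stationary, and by (R1) their
spectral measure has no atom at $0$. So there is a measure $\Sigma$ on
$0<|k|\le\pi$, finite away from $0$, such that $\E|\sum
f_tu_t|^2=\int|\hat f|^2d\Sigma$ whenever $\sum f_t=0$ and
$\sum|f_t||t|^{1/4}<\infty$. Take $u_0=0$ and expand $p_\eta(s+u_s)$ in
(R3) to first order. We have $\sum p_\eta(s)=\pi\coth\pi\eta$ and
$|p_\eta''(t)|\le C\eta(|t|+\eta)^{-4}$, so by (R1) the remainder is
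$O(\eta^{-3/2})$ in $L^2$. Hence $\|\sum p_\eta'(s)u_s\|_2\le C/\eta$. By
Poisson summation the Fourier series of $p_\eta'(s)$ has modulus at least
$c/\eta$ on $1\le\eta|k|\le2$, for large $\eta$. Therefore $\Sigma$ gives
bounded mass to every dyadic annulus. The same is true for $v$, and the
first claim follows.

Let $\xi\le L/2$, and let $d(\zeta)$ be the distance from $\zeta$ to
$[0,L]$. From \eqref{poisson},
$|\partial_\xi^j\mathcal P|\le C_j\xi^{-j}\mathcal P$,
$|\partial_\zeta\partial_\xi^j\mathcal P|\le C_j\xi^{-j}\mathcal P/d(\zeta)$, and
\begin{equation}\label{kernel}
\int\mathcal P(\xi,\zeta)\big[(|\zeta|/\xi)^{1/4}+(\xi/d(\zeta))^{1/4}\big]d\zeta\le C .
\end{equation}
Thus $\chi^{(j)}(\xi)=\xi^{-j}\sum f_tg_t$, where $\sum f_t=0$ and
$\sum|f_t||t|^{1/4}\le C\xi^{1/4}$. Moreover
$\sum_t|f_{t+n}-f_t|\le C\int\mathcal P\min(1,n/d(\zeta))\,d\zeta\le
C(n/\xi)^{1/4}$. Taking $n$ of order $1/|k|$, we get $|\hat f(k)|\le
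C\min(|\xi k|^{1/4},|\xi k|^{-1/4})$. Summing over the annuli gives the
second claim. \qed

\begin{prop}
For every $\delta>0$ there is $\ell$ with the following property. For
every $\vartheta>0$ and all large $L$, outside an event of probability
$\delta$, whenever $0$ and $L$ are common cuts the exchange is admissible
and $|\mathcal C|<\vartheta\log L$.
\end{prop}
{\bf Proof.} Fix $1<p<\min(2,1+\beta)$ and $0<\eps<1/20$ with
$(1-2\eps)p>1$. Put $\br s=1+\operatorname{dist}(s,\{1,L\})$. Let $K\ge1$
be the least number such that
$$
|u_t-u_s|+|v_t-v_s|\le K(\br s+|t-s|)^\eps\qquad\hbox{for all }s,t\in\Z .
$$
By (R1) and summation over $s,t$, each moment of $K$ is bounded uniformly
in $L$. The kernel bounds above give $|\chi(\xi)-g_0|\le CK(1+\xi)^\eps$ and
$|\chi^{(j)}(\xi)|\le C_jK(1+\xi)^\eps\xi^{-j}$ for $\xi\le L/2$, and
similarly at the other end. Write $\dot\psi_s=\psi_{s+1}-\psi_s$. On
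$[0,L]$ we obtain
\begin{equation}\label{psi}
|\psi_s-g_s|\le C_\ell K\br s^\eps,\qquad
|\dot\psi_s|\le CK(\ell+\br s)^{\eps-1},\qquad
|\ddot\psi_s|\le C_\ell K\br s^{\eps-2}.
\end{equation}

{\it Admissibility.} The gap of $\tilde x$ at a cut $s\in[0,L]$ differs
from the gap of $y$ by at most $CK(\ell+\br s)^{\eps-1}$, and likewise for
$\tilde y$ and $x$. By (R2), the probability that some gap changes by more
than half is at most
$$
\PP(K>\ell^\eps)+C\sum_s(\ell+\br s)^{(2\eps-1)(1+\beta)} .
$$
Choose $\ell$ so that this is less than $\delta/2$, and discard this
event. From now on constants may depend on $\ell$, and $O_P(1)$ means
tight as $L\to\infty$. We show that $\mathcal C/\log L\to0$ in probability.

{\it Far pairs.} Call $s<t$ near if $s\in I$ and $t-s\le\frac12\br
s^{3/4}$; then $t\in I$. Call the other pairs meeting $I$ far. For them
$t-s\ge c\max(\br s,\br t)^{3/4}$, so $Du$, $Dv$ and $D\psi$ are
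$O(K(t-s)^{2\eps-1})$. The far pairs with $t-s\le CK^2$ lie within a tight
distance of the ends of $I$ and contribute $O_P(1)$. For the others we use
$\vp(1+e)=e^2/2+O(|e|^3)$ and replace $\psi_{[s]}$ by $\psi_s$. The two
errors are at most
$$
CK^3\sum_{s\in I}\br s^{\frac34(6\eps-2)}\qquad\hbox{and}\qquad
CK^2\sum_{s\in I}\br s^{\eps-1+\frac34(2\eps-1)},
$$
and both sums are bounded. The quadratic term is
$$
\tfrac12\big[(Dv+D\psi)^2+(Du-D\psi)^2-(Du)^2-(Dv)^2\big]=-D\psi\,D(g-\psi).
$$

{\it The quadratic form.} Summed over all pairs,
\begin{equation}\label{form}
\sum_{s<t}D\psi\,D(g-\psi)=\sum_{s\in I}(g_s-\psi_s)\sum_{t\ne s}\frac{\psi_s-\psi_t}{(s-t)^2}.
\end{equation}
The inner sum is $O(K\br s^{\eps-2})$. This is clear for $\br s\le4\ell$.
Otherwise compare it with \eqref{harm} at $\xi=s-\frac12$. On
$|t-s|\le\br s/2$ subtract the linear Taylor term, which cancels by
symmetry. The integrand is then $O(K\br s^{\eps-2})$, with derivative
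$O(K\br s^{\eps-3})$, so the Riemann sum has the stated error. On
$|t-s|>\br s/2$ the variation of the kernel over a cell costs
$CK|t-s|^{\eps-3}$. The difference between $\chi$ and $\psi_t$ costs
$CK\br t^{\eps-1}|t-s|^{-2}\one_{t\in I}$. Both sum to $O(K\br
s^{\eps-2})$. By \eqref{psi}, the expression \eqref{form} is $O_P(1)$.
Consequently
\begin{equation}\label{near}
\mathcal C=\sum_{\rm near}\big[\vp(D\tilde x)-\vp(Dy)+\vp(D\tilde y)-\vp(Dx)
+D\psi\,D(g-\psi)\big]+O_P(1).
\end{equation}

{\it Near pairs.} Define
$$
\Gamma_{st}(x)=\vp'(Dx)\frac{[t]_x-[s]_x}{t-s}-(Dx-1).
$$
If $Dx>0$, then $(t-s)Dx$ is at least the first nonzero gap after $s$. So
(R1), (R2) and H\"older's inequality give
$\E[(Dx)^{-p};\,0<Dx<\frac12]\le C(t-s)^{-2}$. Since
$\vp'(a)=(a-1)-(a-1)^2/a$, it follows that
$$
\E|\vp'(Dx)|\le C(t-s)^{\eps-1},\qquad \E|\Gamma_{st}(x)|\le C(t-s)^{2\eps-2}.
$$
For $|e|\le a/2$ we have $|\vp(a+e)-\vp(a)-\vp'(a)e|\le
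C(e^2+|e/a|^p\one_{a<1/2})$. We apply this, and expand $\psi$ to first
order about $s$. The bracket in \eqref{near} becomes
$\dot\psi_s(\Gamma_{st}(y)-\Gamma_{st}(x))$, with an error at most $CK^2$
times
$$
(t-s)\br s^{\eps-2}\big(|\vp'(Dx)|+|Dx-1|\big)+\br s^{2\eps-2}
+\br s^{(\eps-1)p}(Dx)^{-p}\one_{0<Dx<1/2}
$$
plus the same expression for $y$. The means of these expressions have a
bounded sum over near pairs. Extending the main term to all $t>s$ also
costs $O_P(1)$. Therefore
$$
\mathcal C=\sum_{s\in I}\dot\psi_s\Gamma_s+O_P(1),\qquad
\Gamma_s=\sum_{t>s}\big(\Gamma_{st}(y)-\Gamma_{st}(x)\big).
$$

{\it The linear term.} The sequence $\Gamma_s$ is stationary and
integrable. Let $\bar\Gamma$ be its ergodic average, which may be random.
By Lemma 6, $\bar\Gamma\sum_I\dot\psi_s=\bar\Gamma(g_{L+1}-\psi_1)$ is
$O_P(\sqrt{\log L})$. Put $Q_s=\sum_{t=1}^s(\Gamma_t-\bar\Gamma)$ and
$l=\lfloor L/2\rfloor$. For each fixed $s_0$, summation by parts gives
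$$
\Big|\sum_{s=1}^l\dot\psi_s(\Gamma_s-\bar\Gamma)\Big|\le O_P(1)
+\sup_{s\ge s_0}\frac{|Q_s|}s\Big(l|\dot\psi_l|+\sum_{s=1}^{l-1}s|\ddot\psi_s|\Big).
$$
The last bracket has mean $O(\log L)$ by Lemma 6. The supremum tends to
zero almost surely as $s_0\to\infty$. The right half of $I$ is treated in
the same way, using stationarity and backward averages from $L$. \qed

\section{Uniqueness of the bulk limit}

The spectrum seen from the site $s$ is
$X^{(s)}=(N\rho(\gamma_s)(\lambda_{s+t}-\lambda_s))_t$. A function of a
configuration is {\it local} if it depends on finitely many increments.

Let $\theta\in\R^r$. A {\it $\theta$-sequence} consists, for some sequence
of $N\to\infty$, of mixtures $\QQ$ of the laws $\PP_w$ and intervals of
sites $J$ such that
\begin{itemize}
\item $|J|\to\infty$, and $\gamma_s\to E\in(-2,2)$ uniformly on $J$;
\item the relative entropy $\Ent(\QQ|\GG)$ is $o(|J|)$, for some grand
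canonical $\GG$ with $h_s+\kappa\log\rho(E)\to\theta$ uniformly on $J$.
\end{itemize}

\begin{theorem}
For every $\theta\in\R^r$ there is an ergodic rigid law $\Pi_\theta$ such
that, along every $\theta$-sequence and for every bounded continuous local
$f$,
\begin{equation}\label{lln}
\frac1{|J|}\sum_{s\in J}f(X^{(s)})\longrightarrow\Pi_\theta(f)\quad\hbox{in probability}.
\end{equation}
The law $\Pi_\theta$ is continuous in $\theta$ and depends only on
$\theta$ modulo $\R m$. The densities $\nu_a(\theta)$ of blocks of length
$m_a$ are positive, and
\begin{equation}\label{mono}
(\theta'-\theta)\cdot(\nu(\theta')-\nu(\theta))>0\qquad\hbox{if }\theta'-\theta\notin\R m .
\end{equation}
In particular $\nu(\theta)$ determines $\Pi_\theta$.
\end{theorem}
{\bf Proof.} Take $s$ uniform in $J$. By Lemmas 2(b) and 3(b) the laws of
$X^{(s)}$ are tight, and their limit points are shift-invariant and satisfy
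(R1) and (R2). Lemma 1 at $z=\lambda_s+\ii\eta/(N\rho(\gamma_s))$ gives
(R3). The tails of the sum there are controlled by $p_\eta(t)\le2\eta
R^{-1}p_R(t)$ for $|t|\ge R$.

Let $\Pi$ be a limit point of a given $\theta$-sequence $(N,\QQ,J)$. Let
$\Pi'$ be a fixed limit point of the reference sequence $(N',\GG',J')$,
where $\GG'=\GG^{\theta-\kappa\log\rho(0)}$ and $J'$ consists of the
$\lfloor\sqrt{N'}\rfloor$ central sites. Pass to subsequences which
converge and satisfy $|J'|/|J|\to\infty$. Let $(x,y)$ have law
$\Pi\otimes\Pi'$. Let $f$ be bounded, local, and Lipschitz for each pattern
of cuts, and let $\bar f$ denote its ergodic average. We shall prove that
\begin{equation}\label{equal}
\bar f(x)=\bar f(y)\quad\hbox{almost surely}.
\end{equation}
By independence both sides are then constant. Hence $\Pi=\Pi'$, this law
is ergodic, and we call it $\Pi_\theta$. Averaging first over a large fixed
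number of consecutive sites then gives \eqref{lln}. So suppose, changing
the sign of $f$ if necessary, that $\Omega=\{\bar f(x)>\bar f(y)\}$ has
positive probability.

{\it The exchange can be located.} Let $\bar c$ be the density of common
cuts of $x$ and $y$. The event $\Omega$ is invariant under separate shifts
of $x$ and $y$, so $\E[\one_\Omega\bar c]\ge\PP(\Omega)/m_r^2$. Thus
$3p_0:=\E[\one_\Omega\bar c^2]>0$. Take $\ell$ from Proposition 1 with
$\delta=p_0$, and put $\vartheta=p_0/(4\beta)$.

Choose integers $a\in(0,\Lambda]$ and $b\in(2\Lambda,3\Lambda]$ uniformly
and independently. As $\Lambda\to\infty$, the probability that $\Omega$
holds and $a,b$ are common cuts tends to $3p_0$. On this event exchange
the sites in $(a,b]$, and put
$$
\mathcal S_j=\sum_{s=1}^j\big[f(\sigma^s\tilde x)-f(\sigma^s\tilde y)\big],
\qquad1\le j\le\Lambda .
$$
Before $a$ this walk has drift $\bar f(x)-\bar f(y)>0$. After $a$ it has
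the opposite drift, up to a total error $O(K(j-a)^\eps)$ by \eqref{psi}.
Apply the ergodic theorem in both directions from $a$. Outside an event of
vanishing probability, an admissible exchange satisfies
\begin{equation}\label{detect}
\mathcal S_j<\mathcal S_a\qquad\hbox{whenever }|j-a|>\sqrt\Lambda .
\end{equation}
Fix a large $\Lambda$. With probability greater than $p_0$, the exchange is
defined and admissible, satisfies \eqref{detect}, and has $|\mathcal
C|<\vartheta\log\Lambda$.

{\it Localization.} We restrict the exchange to the window $[-2R,2R]$. In
\eqref{poisson} replace $g_t$ by $g_a$ outside the window, and in
\eqref{cost} keep only the pairs inside it. By (R1) the new $\psi$ and the
new cost $\mathcal C_R$ converge almost surely to the old ones as
$R\to\infty$. Let $\mathcal O$ be the set where $a,b$ are common cuts and
the restricted exchange is admissible, moves every point by less than $T$,
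and has $|\mathcal C_R|<\vartheta\log\Lambda$. For large $T$, and then all
large $R$, the set $\mathcal O$ and \eqref{detect} hold together with
probability greater than $p_0$. Both conditions are open. The restricted
exchange maps $\mathcal O$ onto itself. Extend it by the identity to a
measure-preserving involution $\mathcal T_{a,b}$.

Now return to the finite systems, in the coordinates $x=N\rho(E)\lambda$
and $y=N'\rho(0)\lambda'$. Place a row of $k=\lfloor|J|/(4R+1)\rfloor-1$
adjacent windows in $J$, at a uniform offset in $[0,4R]$. Place an equal
row at a uniform position in $J'$. The contents of a uniformly chosen pair
of corresponding windows then converge in law to $\Pi\otimes\Pi'$. In the
$i$-th pair apply $\mathcal T_{a_i,b_i}$, with independent copies
$\mathbf c=(a_i,b_i)_{i\le k}$ of $(a,b)$. These maps commute; let
$\mathcal T_{\mathbf c}$ be their product. The inequalities below are
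applied for each placement and then averaged over it.

{\it Energy.} Write the density of $\GG\otimes\GG'$ as $e^{-\mathcal E}$.
We estimate the mean increase of $\mathcal E$ per window under
$\QQ\otimes\GG'$, using \eqref{energy}. Pairs inside a window give
$\beta\mathcal C_R\one_{\mathcal O}+o(1)$ in $L^1$, because
$\vp(cy)-\vp(y)=(c-1)y-\log c$. The quadratic term gives $o(1)$ by Lemma
2(a). The block factors \eqref{block} give $o(1)$, because the two systems
have the same $\theta$ and exchange equally many sites. Since $\vp\ge0$,
Lemma 5 bounds the increase from all other pairs by $C\Lambda
T^2R^{-1/6}$. For $R$ large, and then $N$ large, we obtain
\begin{equation}\label{dE}
\E[\mathcal E\circ\mathcal T_{\mathbf c}-\mathcal E]\le k(\beta\vartheta\log\Lambda+1).
\end{equation}

{\it Entropy.} Let $\mathbf Y$ be the image under $\mathcal T_{\mathbf c}$
of a sample of $\QQ\otimes\GG'$, and $\QQ_{\mathbf c}$ its law given
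$\mathbf c$. As $\mathcal T_{\mathbf c}$ preserves the underlying measure,
the mutual information satisfies
\begin{equation}\label{info}
I(\mathbf c;\mathbf Y)\le\E\Ent(\QQ_{\mathbf c}|\GG\otimes\GG')
=\Ent(\QQ|\GG)+\E[\mathcal E\circ\mathcal T_{\mathbf c}-\mathcal E].
\end{equation}
On the other hand $I(\mathbf c;\mathbf Y)\ge\sum_iI(a_i;\mathbf Y)$, by
independence of the $a_i$. Estimate $a_i$ by the first maximum point of the
walk $\mathcal S$ in the $i$-th window, which is a function of $\mathbf
Y$. Let $p_i$ be the probability that the error is at most $\sqrt\Lambda$.
Fano's inequality gives $I(a_i;\mathbf Y)\ge
p_i\log(\sqrt\Lambda/3)-\log2$. By openness, the average of the $p_i$
exceeds $p_0$ for large $N$. Divide \eqref{info} by $k$, use \eqref{dE},
and let $N\to\infty$:
$$
p_0\log(\sqrt\Lambda/3)-\log2\le\tfrac14p_0\log\Lambda+1 .
$$
This is false for large $\Lambda$, which proves \eqref{equal}.

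{\it Dependence on $\theta$.} Adding a multiple of $m$ to $h$ does not
change $\GG^h$. If $\theta_j\to\theta$, a diagonal choice from the
reference sequences is a $\theta$-sequence, which gives continuity. Every
large integer is a sum of letters. So by Lemma 4 every finite word has
positive probability under $\Pi_\theta$.

To prove \eqref{mono}, change $h_s$ by $\theta'-\theta$ on $J'$ in the
reference measure $\GG'$, and call the result $\GG''$. By \eqref{lln},
$$
\Ent(\GG''|\GG')+\Ent(\GG'|\GG'')
=|J'|\big((\theta'-\theta)\cdot(\nu(\theta')-\nu(\theta))+o(1)\big).
$$
The scalar product is therefore nonnegative. If it vanishes, then $\GG''$
is also a $\theta$-sequence, and $\Pi_{\theta'}=\Pi_\theta$. It remains to
recover $\theta$ modulo $\R m$ from $\Pi_\theta$. Take two letters $m_a\ne
m_b$. Condition on the sites $1,\dots,m_am_b$ being exactly filled either
by blocks $m_a$ or by blocks $m_b$, and on the configuration outside these
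sites. The odds of the first case against the second are
$e^{m_b\theta_a-m_a\theta_b}\,\Xi$. Here $\Xi\in(0,\infty)$ is the ratio of
the two integrals of $\prod b_q\exp(-\beta\sum\vp(Dx))$ over the inner
positions, the sum being over pairs which meet these sites. This follows
from \eqref{energy} and \eqref{block} by letting $N\to\infty$, since Lemma 5
bounds the distant pairs uniformly in the inner positions. The function
$\Xi$ does not involve $\theta$. Thus $\Pi_\theta$ determines all the numbers
$m_b\theta_a-m_a\theta_b$. \qed

{\bf Remark.} For $r=1$ the law $\Pi_\theta$ is the Sine$_\beta$ process of
\cite{VV}, seen from a typical point.

\section{The profile of the multiplicities}

From now on $n_a/N\to\alpha_a>0$ for each $a$.

\begin{theorem}
There is $h\in\R^r$, unique modulo $\R m$, such that
$\theta(E)=h+\kappa\log\rho(E)$ satisfies
\begin{equation}\label{h}
\int_{-2}^2\nu(\theta(E))\rho(E)\,dE=\alpha .
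\end{equation}
Under $\PP_\n$, for bounded continuous $\phi$ and bounded continuous local $f$,
\begin{equation}\label{field}
\frac1N\sum_s\phi(\lambda_s)f(X^{(s)})\longrightarrow
\int_{-2}^2\phi(E)\,\Pi_{\theta(E)}(f)\,\rho(E)\,dE\quad\hbox{in probability}.
\end{equation}
In particular the distinct eigenvalues of multiplicity $m_a$ have the
limiting density $\rho_a(E)=\nu_a(\theta(E))\rho(E)$, which is positive and
continuous on $(-2,2)$. If $r\ge2$, then $\sum_a\kappa(m_a)\rho_a/\rho$ is
strictly decreasing in $|E|$, and $\rho_a/\rho\to0$ at $\pm2$ for $a\ge2$.
If $m_1=1$, then
\begin{equation}\label{exponent}
C^{-1}\rho^{1+\kappa(m_a)}\le\rho_a\le C\rho^{1+\kappa(m_a)} .
\end{equation}
\end{theorem}
In \eqref{field} we omit the boundedly many sites at which $f(X^{(s)})$ is
undefined.

\medskip\noindent
{\bf Proof.} First let $h$ be arbitrary, and let $\QQ$ be mixtures of the
$\PP_w$ with $\Ent(\QQ|\GG^h)=o(N)$. Divide the sites into intervals whose
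length is $o(N)$ but much larger than $1+\Ent(\QQ|\GG^h)$. The intervals
located at $E$ form a $\theta(E)$-sequence. By Theorem 1, Lemma 2(a) and
dominated convergence, \eqref{field} holds under $\QQ$.

Next consider $D$ consecutive bulk sites. If at least $m_a$ letters $m_b$
end there, an elementary move applies, and it is at most $C_D$ to one. By
Lemma 4, the mean number of letters $m_b$ per site in this range is, under
$\GG^h$, at most
\begin{equation}\label{deplete}
m_a/D+C_D\,e^{m_ah_b-m_bh_a}.
\end{equation}

Let $\mathbf e_a$ be the coordinate vectors. The elementary moves generate
the lattice $\{e\in\Z^r:m\cdot e=0\}$: if $\sum c_bm_b=1$, then
$e=\sum_{a,b}e_ac_b(m_b\mathbf e_a-m_a\mathbf e_b)$. In particular $\n$ is
in the relative interior of the convex hull of the compositions of sum $N$.
So there is $h_N$ for which the mean composition under $\GG^{h_N}$ is $\n$.
As all $\alpha_b>0$, \eqref{deplete} shows that $h_N$ is bounded modulo
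$\R m$. Along a subsequence we may assume $h_N\to h$, and then
$\Ent(\GG^{h_N}|\GG^h)=o(N)$. The first paragraph gives \eqref{h}.
Uniqueness of $h$ follows from \eqref{mono}.

With this $h$, the composition under $\GG^h$ is $N\alpha+o(N)$ in
probability, now along the whole sequence. Hence some composition
$\n'=\n+o(N)$ has probability at least $\frac12(N+1)^{-r}$. It is joined to
$\n$ by $o(N)$ elementary moves. By \eqref{move}, $\n$ has probability
$e^{-o(N)}$. But $\PP_\n$ is $\GG^h$ conditioned on this composition. So
$\Ent(\PP_\n|\GG^h)=o(N)$, and \eqref{field} holds under $\PP_\n$.

For $r\ge2$ we have $\kappa\notin\R m$, and the strict monotonicity
follows from \eqref{mono}. Every $\Pi_\theta$ is a limit at the centre of
the spectrum, where the constants of Lemma 4 do not depend on $\theta$. So
\eqref{deplete} gives $\nu_b(\theta)\le
m_1/D+C_De^{m_1\theta_b-m_b\theta_1}$ for all $\theta$. For $b\ge2$ we have
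$m_1\kappa(m_b)>m_b\kappa(m_1)$, and thus $\nu_b(\theta(E))\to0$ at the
edges. Finally let $m_1=1$, and apply Lemma 4 to the splitting of one
letter $m_a$ into simple ones. It shows that $\nu_a(\theta)$ is comparable,
uniformly in $\theta$, to
$$
e^{\theta_a-m_a\theta_1}\,\Pi_\theta(0,1,\dots,m_a\hbox{ are all cuts}).
$$
Along $\theta(E)$ the last probability is positive and continuous, and it
tends to $1$ at the edges. This proves \eqref{exponent}. \qed

\section{The edge of the spectrum}

We work at the left edge; the right edge is symmetric. Call a letter {\it
heavy} if it exceeds $m_1$, and put $S(w)=\sum_{q_i>m_1}1/s_i$.

\begin{lemma}
Let $\delta>0$ be small. Suppose that $q_k$ is heavy, $s_k\le2N^\delta$, and
$q_l=m_1$ is in the bulk. Let $w'$ be $w$ with these two letters
interchanged. Then, with $c>0$ and $C$ independent of $\delta$,
$$
\log\frac{Z(w)}{Z(w')}\le(C\delta-c)\log N+CS(w)+C_\delta .
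$$
\end{lemma}
{\bf Proof.} Let $m_a$ be the heavy letter. We pass from $w'$ to $w$ by
increasing $q_k$ from $m_1$ to $m_a$ through real values, with $q_k+q_l$
fixed. The derivative of $\log Z$ is $\beta\E(\Phi_k-\Phi_l)$, where
$\Phi_i=\sum_{j\ne i}q_j\log|\mu_i-\mu_j|-N\mu_i^2/4$. Put
$$
U(z)=\sum_jq_j\log|z-\mu_j|-\frac N4\re z^2,
$$
and let $U_0$ be the same function for the measure $N\rho$. On $\R$ we have
$U_0\le-N/2$, with equality on $[-2,2]$. Also $\partial_\eta U_0=\frac N2\im
B$ and $\partial_\eta(U-U_0)=N\im(G-G_0)$, and
\begin{equation}\label{Phi}
\Phi_i=U(\mu_i+\ii\eta)-q_i\log\eta-\frac{N\eta^2}4
-\frac12\sum_{j\ne i}q_j\log\Big(1+\frac{\eta^2}{(\mu_i-\mu_j)^2}\Big).
\end{equation}
For $i=k$ take $\eta=N^{-2/3-\delta}$ and drop the last two terms. By Lemma
2(a) we may assume $|\mu_k+2|\le N^{-2/3+\delta}$, and then
$U_0(\mu_k+\ii\eta)\le-N/2+O(1)$. For $i=l$ take $\eta=\Delta_{s_l}$. Then
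$U_0(\mu_l+\ii\eta)\ge-N/2$, and the last sum in \eqref{Phi} is at most
$CY_l(1+\log_+(1/\delta_l))$, which has bounded mean by Lemma 3(a).

Now move the argument of $U-U_0$ to the deterministic points
$z_k=-2+\ii N^{-2/3+2\delta}$ and $z_l=\gamma_{s_l}+\ii N^{-1+\delta}$, first
vertically and then horizontally. In mean, the vertical step costs
$C\delta\log N$ by Lemma 1, and the horizontal one costs $o(1)$ by Lemma
2(a). Thus
\begin{equation}\label{diff}
\E(\Phi_k-\Phi_l)\le\big(\tfrac23q_k-q_l+C\delta\big)\log N
+\E(U-U_0)(z_k)-\E(U-U_0)(z_l)+C_\delta .
\end{equation}

We have $(U-U_0)(z_i)=N\re\int(G-G_0)\,dz$, along the vertical ray from
$z_i$. Use \eqref{loop} with $F=1$ and $P=B(G-G_0)+(G-G_0)^2$. By Lemma 1
the square contributes at most $C\int d\eta/(N\eta^2|B|)=o(1)$. With
$g_j=\beta q_j^2/2-1$ we get
\begin{equation}\label{mean}
\beta\E(U-U_0)(z_i)=\frac2N\E\sum_jg_j\mathcal K_i(\mu_j)+o(1),\qquad
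\mathcal K_i(x)=\re\int_{z_i}^{z_i+\ii\infty}\frac{dz}{B(z)(x-z)^2}.
\end{equation}
For $i=l$ integrate by parts once. As $\re(1/B(z_l))=O(\im z_l)$, this gives
$$
|\mathcal K_l(x)|\le C\big(1+|x-z_l|^{-1/2}+\im z_l\,|x-z_l|^{-2}\big).
$$
By Lemma 2(a), \eqref{mean} is $O(1)$ in this case.

For $i=k$ write $g_j=\bar gq_j+(g_j-\bar gq_j)$, where $\bar g=\beta
m_1/2-1/m_1$. The second part vanishes if $q_j=m_1$. We have $|\mathcal
K_k(x)|\le C|x-z_k|^{-3/2}$, so $|\mathcal K_k(\mu_j)|\le CN/s_j$ by Lemma
2(a). The second part therefore contributes at most $C(S(w)+1)$. The first
part is $2\bar g\re\int\E G'/B\,dz$. By Lemma 2(a) and Cauchy's estimate,
replacing $G'$ by $G_0'=-G_0/B$ costs $o(1)$. Near $z=-2$ we have
$-G_0/B^2=\frac1{4(z+2)}+O(|z+2|^{-1/2})$. So the first part is $(\bar
g/3+O(\delta))\log N+O(1)$.

Insert these estimates in \eqref{diff} and integrate over $q_k$. Both $q_k$
and $q_l$ have average $(m_a+m_1)/2$. Up to $O(\delta)$, the coefficient of
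$\log N$ is
$$
(m_a-m_1)\Big(\frac{\bar g}3-\frac{\beta(m_a+m_1)}6\Big)
=-\frac{m_a-m_1}3\Big(\frac{\beta m_a}2+\frac1{m_1}\Big)<0 ,
$$
as required. \qed

Let $\Lambda_1<\Lambda_2<\dots$ be the eigenvalues of the stochastic Airy
operator with parameter $\beta'=\beta m_1^2$. This is
$-d^2/dx^2+x+2\beta'^{-1/2}\dot{\mathsf b}(x)$ on the half-line with the
Dirichlet condition, where $\dot{\mathsf b}$ is white noise. The law of
$-\Lambda_1$ is the Tracy--Widom law with parameter $\beta'$. If all letters
equal $m_1$, then \eqref{jpdf} is the Gaussian $\beta'$-ensemble with
$N/m_1$ points, and \eqref{airy} below is the theorem of Ram\'{\i}rez, Rider
and Vir\'ag \cite{RRV}.

\begin{theorem}
There is $\delta>0$ such that, with $\PP_\n$-probability tending to one, the
$N^\delta$ smallest and the $N^\delta$ largest eigenvalues all have
multiplicity $m_1$. In the sense of finite-dimensional distributions,
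\begin{equation}\label{airy}
\big((N/m_1)^{2/3}(\mu_j+2)\big)_{j\ge1}\longrightarrow(\Lambda_j)_{j\ge1}.
\end{equation}
In particular $(N/m_1)^{2/3}(\lambda_N-2)$ converges to the Tracy--Widom law
with parameter $\beta m_1^2$.
\end{theorem}
{\bf Proof.} Fix $D$ and $\eps>0$, and consider $D$ consecutive sites below
$N^{1-\eps}$. If $m_1$ equal heavy letters end there, an elementary move
replaces them by letters $m_1$ and decreases $\kappa(w)$. By Lemma 4 and
\eqref{move}, this event has probability $o(1)$, uniformly in the position.
Hence $\E S\le C_D+(C/D+\eps+o(1))\log N$. As $D$ and $\eps$ are arbitrary,
$S/\log N\to0$ in probability.

Consider the words with $S\le\delta\log N$ which have a heavy letter with
$s_k\le2N^\delta$. In each of them this letter can be interchanged with at
least $c'N$ bulk letters $m_1$. Each resulting word arises in at most
$2N^{1+\delta}$ ways. By Lemma 7 the total probability of these words is
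$O(N^{C\delta-c})$. This proves the first claim, for a small $\delta<1/4$.

Now fix a word whose first $k=\lfloor N^\delta/m_1\rfloor$ letters equal
$m_1$. Given the other points, $\mu_1<\dots<\mu_k<\mu_{k+1}$ has density
proportional to
$$
\prod_{i<j\le k}(\mu_j-\mu_i)^{\beta'}\prod_{i\le k}e^{-\beta m_1V(\mu_i)},\qquad
V'(x)=\frac{Nx}2+\sum_{t>m_1k}\frac1{\lambda_t-x}.
$$
Take an independent ensemble with $\lfloor N/m_1\rfloor$ letters $m_1$, and
dilate it by $1+O(1/N)$ so that its Gaussian factor has the same $N$.
Translate it by $\pm d$, where $d=N^{-2/3-\delta/4}$. Call the results
$\lambda^\pm$, and their conditional potentials $V_\pm$. By Lemma 2(a), with
probability tending to one,
$$
\lambda_t^-\le\lambda_t\le\lambda_t^+\qquad\hbox{for }m_1k<t\le N-m_1k .
$$
The sites beyond $N-m_1k$ contribute $O(k)$ to the derivatives of the
potentials. The translation changes the Gaussian term by $\mp Nd/2$, and
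$Nd\gg k$. Hence $V_+'\le V'\le V_-'$ wherever these are defined, and the
three walls $\mu_{k+1}^-\le\mu_{k+1}\le\mu^+_{k+1}$ are ordered.

A density $f_2$ stochastically dominates $f_1$ if $f_1(x)f_2(y)\le
f_1(x\wedge y)f_2(x\vee y)$ for all $x,y$ \cite{KR}. The factor
$\prod_{i<j}(\mu_j-\mu_i)_+^{\beta'}$ is log-supermodular, so the
inequalities just obtained imply this condition. Thus the conditional law of
$(\mu_1,\dots,\mu_k)$ lies stochastically between those of the two
translated ensembles. Since $N^{2/3}d\to0$, both have the limit \eqref{airy}
by \cite{RRV}. The estimates are uniform in the word, and the theorem
follows. \qed

\end{document}
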